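# On Noncoherent Rayleigh-Fading Channels with Bandlimited Doppler Spectra at Finite Blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum coding rate of a noncoherent, single-antenna, Rayleigh-fading channel whose fading is correlated across the $L$ blocks spanned by a codeword. The signal-to-noise ratio (SNR) is arbitrary. For a class of Doppler spectra that includes the Gauss–Markov and the flat bandlimited spectrum, we prove the normal approximation with a positive and finite dispersion. For Clarke's (Jakes') spectrum, we prove that the normal approximation fails whenever the fading is sufficiently slow. The backoff from capacity is then of order $\sqrt{(\log L)/L}$, and we determine its coefficient up to an error that vanishes polynomially with the Doppler frequency. The proofs require no knowledge of the capacity-achieving input distribution.

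## I. Introduction

For many channels, the largest rate achievable with blocklength $n$ and error probability $\epsilon$ satisfies [1]–[3]

$$R^*(n,\epsilon)=C-\sqrt{\frac Vn}\,Q^{-1}(\epsilon)+o\Big(\frac1{\sqrt n}\Big)\tag{1}$$

where $C$ is the capacity, $V$ is the dispersion, and $Q$ is the Gaussian tail function. This *normal approximation* is widely used in the design of delay-limited wireless systems. It is therefore important to know whether it holds for the standard models of a mobile radio channel. In these models the fading is correlated in time and is unknown to both terminals.

When the receiver knows the fading, the dispersion was found by Polyanskiy and Verdú for stationary fading under a mixing condition [4], and by Collins and Polyanskiy for multiple-antenna block fading [5]. Quasistatic channels have zero dispersion [6]. For noncoherent channels with independent fading blocks, nonasymptotic bounds and saddlepoint approximations are available [7], [8]. Lancho, Koch, and Durisi [9] derived a high-SNR normal approximation for this model, and Qi and Koch [10] extended it to multiple antennas. Both works name the same obstacle to a result at finite SNR: the capacity-achieving input distribution is unknown.

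For correlated noncoherent fading, capacity has been studied at high and at low SNR [11]–[13], but we know of no second-order result. The dispersion formulas for channels with memory in [14], [15] rely on additive noise or on a known state. There is also a second obstacle. Physical Doppler spectra, such as Clarke's [16], are bandlimited. A bandlimited Gaussian process is determined by its remote past, so it is not strongly mixing.

This paper addresses both obstacles. At every SNR, we show the following.

1. The expansion (1) holds with $0<V<\infty$ if the autocorrelation of the fading is $O(1/k)$. It also holds for the spectra proportional to $(\omega^2-\lambda^2)^{\alpha-1}$, $|\lambda|<\omega$, with $1/2<\alpha\le1$.
2. For every $0<\alpha\le1$ and small $\omega$, the backoff from the *noncoherent* capacity is given by a quantile of the fluctuations of the *coherent* mutual information. The error is polynomially small in $\omega$ relative to these fluctuations, uniformly over all large blocklengths.
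3. For Clarke's spectrum ($\alpha=1/2$) and small $\omega$, the backoff is of order $\sqrt{(\log n)/n}$, so (1) is false for every finite $V$.

The main tool is Lemma 6. It upper-bounds the information density of an arbitrary input by a sum of terms of bounded range. Its auxiliary output distribution is a recursive mixture, an idea borrowed from context-tree weighting [17]. The use of a Poincaré inequality for the logarithm of an output density follows [18]. The limit theorems we need are variants of those of Breuer and Major [19] and Arcones [20].

Section II fixes the notation and Section III describes the channel. Section IV collects preliminary results. Section V states and discusses the main results, which are proved in Section VI. Section VII concludes. Auxiliary lemmas are proved in the appendices.

## II. Notation

Logarithms are natural, and $a^+=\max\{a,0\}$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\|U\|_p=\mathsf E[|U|^p]^{1/p}$. For a set of indices $B$, we write $X_B=(X_\ell)_{\ell\in B}$, and $P_B$ is the corresponding marginal of $P$. Centering given the channel input $X$ is denoted by

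$$U^\circ\triangleq U-\mathsf E[U\mid X].$$

For jointly Gaussian vectors, $\varrho(U,U')$ is the largest correlation coefficient between a linear functional of $U$ and one of $U'$.

The letter $\mathsf K$ denotes finite constants that may change from line to line. They may depend on $T$, $\rho$, $\alpha$, $\epsilon$, and on auxiliary exponents $p,\eta$. They never depend on lengths or on the input. They do not depend on $\omega$ unless we say so.

We often use that $\mathsf E[e^{-A}]\le1$ implies $\mathsf E[(-A)^+]\le1$, and hence $\mathsf E|A|\le\mathsf E[A]+2$. This applies to every log-likelihood ratio.

## III. System Model

The channel in the $\ell$-th block of $T\ge1$ symbols is

$$Y_\ell=H_\ell X_\ell+W_\ell,\qquad X_\ell\in\mathcal X\triangleq\{x\in\mathbb C^T:\|x\|^2\le T\rho\}.\tag{2}$$

Here $\rho>0$ is the SNR, and the $W_\ell$ are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,\mathsf I_T)$. The fading $\{H_\ell\}$ is a stationary, circularly symmetric, unit-variance Gaussian process with

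$$r(k)\triangleq\mathsf E[H_{\ell+k}H_\ell^*]=\int_{-\pi}^{\pi}e^{ik\lambda}f(\lambda)\,d\lambda .$$

Input, fading, and noise are independent, and neither terminal observes the fading. The case $T=1$ is the peak-limited stationary fading channel of [11]. The case of i.i.d. $H_\ell$ is the model of [9].

We consider two classes of fading processes.

- **Class A:** $r(k)=O(1/|k|)$. This includes every spectral density of bounded variation. For this class we set $\omega=1$ and $\alpha=3/4$ in all estimates, and constants may depend on $r$.
- **Class B:** for some $0<\alpha\le1$ and $0<\omega\le\pi$,
$$f(\lambda)=\frac{c_\alpha}{\omega}\Big(1-\frac{\lambda^2}{\omega^2}\Big)^{\alpha-1},\qquad|\lambda|<\omega,\tag{3}$$
and $f=0$ elsewhere, where $c_\alpha$ is a normalizing constant. The flat spectrum is $\alpha=1$. Clarke's spectrum is $\alpha=1/2$, for which $r(k)=J_0(\omega k)$.

A code consists of $M$ codewords in $\mathcal X^L$ and $M$ disjoint decoding sets. Let $M^*(L,\epsilon)$ be the largest size of a code whose maximum error probability is at most $\epsilon$. The maximum coding rate is $R^*(L,\epsilon)\triangleq\log M^*(L,\epsilon)/(LT)$.

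## IV. Preliminaries

### A. Information Densities

Let $\mathsf R_n$ be the covariance matrix of $n$ consecutive fading coefficients, and let $B$ be an interval. Given the input $x$, the vector $Y_B$ is zero-mean Gaussian with a density $w_B(\cdot|x)$. Its covariance satisfies

$$\mathsf I\preceq\Sigma_x\preceq\big(1+T\rho\|\mathsf R_{|B|}\|\big)\mathsf I.\tag{4}$$

An input distribution $P$ on $\mathcal X^n$ induces an output density $q_P$. We define

$$\imath\triangleq\log\frac{w(Y|X)}{q_P(Y)},\qquad I(P)\triangleq\mathsf E[\imath],\qquad C_n\triangleq\max_PI(P).$$

The maximum exists because $I$ is weakly continuous, by (4) and dominated convergence. Let $q_n^*$ be the output density of a maximizer. The *mismatched information density* is

$$j_B\triangleq\log\frac{w_B(Y_B|X)}{q^*_{|B|}(Y_B)}.$$

By the optimality conditions for capacity [21],

$$0\le\mathsf E[j_B\mid X=x]\le C_{|B|}\quad\text{for every }x,\tag{5}$$

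with equality on the right almost surely under the maximizer.

If $B,B'$ are disjoint sets and $X_B,X_{B'}$ are independent, then

$$I(X_{B\cup B'};Y_{B\cup B'})\ge I(X_B;Y_B)+I(X_{B'};Y_{B'}).\tag{6}$$

Thus $C_n$ is superadditive, and $\bar C\triangleq\lim C_n/n=\sup C_n/n$. We set $C\triangleq\bar C/T$. The results below show in particular that $C$ is the capacity.

We use two standard bounds [22]. By Feinstein's lemma, for all $P$, $M$, and $u>0$ there is a code with $M$ codewords and maximum error probability at most

$$\mathsf P[\imath\le\log M+u]+e^{-u}.\tag{7}$$

Conversely, if $P$ is uniform on the codewords of a code with error probability at most $\epsilon$, then

$$\mathsf P[\imath\le\log M-u]\le\epsilon+e^{-u}.\tag{8}$$

### B. Gaussian Estimates

Let $U,U'$ be zero-mean jointly Gaussian vectors, and let $U$ have covariance $\Sigma$. For locally Lipschitz $g$ and $p\ge1$, the Gaussian Poincaré inequality [23] gives

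$$\|g(U)-\mathsf E g(U)\|_p\le\mathsf K\|\Sigma\|^{1/2}\,\big\|\,\|\nabla g(U)\|\,\big\|_p.\tag{9}$$

If $g$ and $g'$ are *even* functions, then

$$|\mathrm{Cov}(g(U),g'(U'))|\le\varrho(U,U')^2\sqrt{\mathrm{Var}\,g(U)\,\mathrm{Var}\,g'(U')}.\tag{10}$$

This is Gebelein's inequality for Hermite rank two (cf. [20]). It follows by expanding in Hermite polynomials in canonical coordinates.

It will help to move a small part of the noise into the fading. Let $\nu\triangleq\omega/(\pi(1+T\rho))$. Let $N_\ell\sim\mathcal{CN}(0,\nu)$ and $W'_\ell\sim\mathcal{CN}(0,\mathsf I_T)$ be i.i.d. sequences, independent of each other and of $(X,H)$. We may realize (2) as

$$Y_\ell=G_\ell X_\ell+(\mathsf I-\nu X_\ell X_\ell^{\mathsf H})^{1/2}W'_\ell,\qquad G_\ell\triangleq H_\ell+N_\ell.\tag{11}$$

Define the three scales

$$\delta_n\triangleq\log^3\Big(2+\frac n\omega\Big),\qquad a_n\triangleq n(\omega n)^{-\alpha/2},\qquad s_L^2\triangleq\frac L\omega\sum_{D=1}^{\lceil\omega L\rceil}D^{-2\alpha}.\tag{12}$$

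For fixed $\omega$, the scale $s_L$ is of order $\sqrt L$ if $\alpha>1/2$, of order $\sqrt{L\log L}$ if $\alpha=1/2$, and of order $L^{1-\alpha}$ if $\alpha<1/2$. For $n\ge1/\omega$ we have $\delta_n\le\mathsf K\log^3(2n)$ and $\sqrt{n/\pi}\le a_n\le n$.

**Lemma 1.** *Let $\eta>0$. Then:*

1. *$|r(k)|\le\mathsf K(1+\omega|k|)^{-\alpha}$, and $\|\mathsf R_n\|\le\mathsf Kn(\omega n)^{-\alpha}$ for $n\ge1/\omega$.*
2. *If $B,B'$ are adjacent intervals of total length $n$, then $I(G_B;G_{B'})\le\mathsf K\delta_n$.*
3. *Let $k\ge1/\omega$ and $D\ge1$. If $B,B'$ are intervals of length at most $k$ separated by at least $Dk$ indices, then $\varrho(G_B,G_{B'})\le\mathsf Kk^\eta D^{-\alpha}$.*
4. *In Class B, $\log\det(\mathsf I+T\rho\mathsf R_t)\le\mathsf K\delta_t$ for $t=\lceil1/\omega\rceil$.*

*Proof:* See Appendix A. ∎

Let $\mathcal G$ be the class of even, locally Lipschitz functions with $\|\nabla g(y)\|\le2\|y\|$ almost everywhere. It is closed under adding constants, minima, and convex combinations. It is also closed under forming $g'(y')+g''(y'')$ from functions of disjoint variables.

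Every function $-\log q_P$ belongs to $\mathcal G$, since its gradient is $2\,\mathsf E[\Sigma_X^{-1}|Y=y]\,y$. This includes $-\log w_B(\cdot|x)$. By (4), (9), and Lemma 1, for every input $x$,

$$\|g(Y_B)^\circ\|_p\le\mathsf Ka_k,\qquad g\in\mathcal G,\quad|B|\le k,\quad k\ge1/\omega.\tag{13}$$

### C. Partitions

A *$k$-partition* divides $\{1,\dots,L\}$ into intervals of length $k$, except that the first and the last may be shorter.

Let $k\ge1/\omega$. For each interval $B$ of a $k$-partition, let $U_B$ be, for every fixed input, an even function of $(G_B,W'_B)$. By (11), even functions of $Y_B$ qualify. Applying (10) and Part 3 of Lemma 1 conditionally on $X$ gives, for every $\eta>0$,

$$\mathsf E\Big[\Big(\sum_BU_B^\circ\Big)^2\Big]\le\mathsf Kk^\eta\,\frac{\omega s_L^2}{L}\sum_B\mathsf E\big[(U_B^\circ)^2\big].\tag{14}$$

For $t\le L$, a $t$-partition generates a binary *tree*. Its intervals are the leaves. At each level we merge the first interval with the second, the third with the fourth, and so on, and an unpaired last interval is carried up unchanged. Level $m$ is a $k$-partition with $k=2^mt\le6L$, and it has at most $\mathsf KL/k$ intervals.

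**Lemma 2.**

1. *For every $P$ on $\mathcal X^L$ and every $t$-partition with $t\le L$,*
$$I(P)\le\sum_BI(P_B)+\mathsf K\frac Lt\delta_t.\tag{15}$$
*Furthermore, $0\le n\bar C-C_n\le\mathsf K\delta_n$ for every $n$.*
2. *Let $L\ge1/\omega$. Then $\log M^*(L,\epsilon)\ge L\bar C-\mathsf Ka_L$. If $P$ is uniform on a code with $M$ codewords and maximum error probability at most $\epsilon$, then $I(P)\ge\log M-\mathsf Ka_L$.*

*Proof:* See Appendix B. ∎

## V. Main Results

### A. A Normal Approximation at Every SNR

Let $\Pi$ be a stationary law on $\mathcal X^{\mathbb Z}$ with $n$-dimensional marginals $\Pi_n$. We call $\Pi$ *capacity-achieving* if $I(\Pi_n)/n\to\bar C$.

**Theorem 3.** *Let $T\ge1$ and $\rho>0$. Assume that the fading is in Class A, or in Class B with $\alpha>1/2$.*

1. *Ergodic capacity-achieving laws exist. For each such law $\Pi$, with input $\Pi_L$, the variable $(\imath-L\bar C)/\sqrt L$ converges in distribution to a zero-mean Gaussian variable of some variance $V(\Pi)$.*
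2. *The minimum $V$ of $V(\Pi)$ over these laws is attained, and $0<V<\infty$.*
3. *For every $0<\epsilon<1/2$,*
$$R^*(L,\epsilon)=C-\sqrt{\frac{V}{LT^2}}\,Q^{-1}(\epsilon)+o\Big(\frac1{\sqrt L}\Big).\tag{16}$$

*Proof:* See Section VI-B. ∎

### B. Slow Fading and Clarke's Spectrum

Let $P_{\mathrm c}$ be a distribution on $\mathcal X$ that maximizes the coherent mutual information $I(X_1;Y_1|H_1)$, and let $C_{\mathrm c}$ be the maximum. For $X_1\sim P_{\mathrm c}$, define

$$c(h)\triangleq I(X_1;hX_1+W_1),\qquad b\triangleq\mathrm{Cov}\big(c(H_1),|H_1|^2\big).\tag{17}$$

These single-letter quantities depend only on $T$ and $\rho$. By the I-MMSE relation [24], $c$ is a function of $|h|^2$ with derivative in $[0,T\rho]$. It is not constant, so $b>0$. Let

$$\Xi_L\triangleq\sum_{\ell=1}^L\big(c(H_\ell)-C_{\mathrm c}\big),\qquad z_L(p)\triangleq\inf\{z:\mathsf P[\Xi_L\le z]\ge p\}.$$

**Theorem 4.** *Let $T\ge1$, $\rho>0$, and $0<\epsilon<1$, and let the fading be in Class B.*

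1. *For every fixed $\omega$, we have $\log M^*(L,\epsilon)=L\bar C+O(s_L)$.*
2. *Let $\kappa=\alpha/96$. There exist $\mathsf A<\infty$ and $\omega_0>0$, depending only on $(T,\rho,\alpha,\epsilon)$, such that for all $\omega\le\omega_0$ and all $L\ge\omega^{-2}$,*
$$z_L(\epsilon-\mathsf A\omega^\kappa)-\mathsf A\omega^\kappa s_L\;\le\;\log M^*(L,\epsilon)-L\bar C\;\le\;z_L(\epsilon+\mathsf A\omega^\kappa)+\mathsf A\omega^\kappa s_L.\tag{18}$$

*Proof:* See Section VI-C. ∎

*Remark 1:* The centering in (18) is the exact noncoherent capacity. A direct comparison with the coherent channel, for example through pilots, incurs an error proportional to $L$. For fixed $\omega$, such an error eventually exceeds $s_L$ by an unbounded factor.

**Corollary 5.** *Let $T\ge1$, $\rho>0$, and $0<\epsilon<1/2$. For all sufficiently small $\omega$, the following holds.*

1. *For Clarke's spectrum,*
$$R^*(L,\epsilon)=C-\sqrt{\frac{2\log L}{\pi\omega LT^2}}\,\Big(b\,Q^{-1}(\epsilon)+\Delta(L,\omega)\Big)\tag{19}$$
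*where $\varlimsup_{L\to\infty}|\Delta(L,\omega)|\le\mathsf K\omega^\kappa$. In particular, $\sqrt L\,(C-R^*(L,\epsilon))\to\infty$.*
2. *For Class B with $\alpha>1/2$, the dispersion in (16) satisfies*
$$V=\big(1+O(\omega^\kappa)\big)\sum_{k\in\mathbb Z}\mathrm{Cov}\big(c(H_0),c(H_k)\big).\tag{20}$$

*Proof:* See Section VI-D. ∎

### C. Engineering Wisdom

A correlated fading process is often replaced by independent blocks whose length is matched to the coherence time. For the spectra of Theorem 3, this preserves the order of the backoff, and (20) shows which quantity should be matched.

For slow Clarke fading, no fixed block length reproduces the backoff. Reaching a rate within $\gamma$ of capacity takes on the order of $\gamma^{-2}\log(1/\gamma)$ blocks, compared with $\gamma^{-2}$ for independent blocks. The cause is the fading energy near the band edges, which averages out slowly.

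For $\alpha<1/2$, the scale in (18) is $L^{1-\alpha}$. This is the regime of the noncentral limit theorems [25].

## VI. Proofs of the Main Results

### A. Localization of the Information Density

The following one-sided bound yields both the converse and the achievability results.

**Lemma 6.** *For every $P$ on $\mathcal X^L$ and every $t$-partition with $1/\omega\le t\le L$,*

$$\mathsf E\Big[\Big(\imath-L\bar C-\sum_Bj_B^\circ\Big)^+\Big]\le2+\mathsf K\,\omega^{3/8}(\omega t)^{-\alpha/8}s_L.\tag{21}$$

*Proof:* Consider the tree of the partition. For a leaf $B$, set $\tilde q_B=q^*_{|B|}$. For a node $B$ with children $B',B''$, set

$$\tilde q_B=\tfrac12\,\tilde q_{B'}\tilde q_{B''}+\tfrac12\,q^*_{|B|}.$$

These probability densities do not depend on the input.

Fix an input $x$. Until the last step, all expectations are conditioned on $X=x$. Let $\mathsf h_B$ be the differential entropy of $Y_B$. We construct functions $g_B\in\mathcal G$, depending on $x$, such that

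$$g_B\ge-\log\tilde q_B,\qquad\mathsf E[g_B(Y_B)]=\mathsf h_B+|B|\bar C+\log2.\tag{22}$$

For a leaf, take $-\log q^*_{|B|}$ plus the constant that gives the required mean. This constant is nonnegative by (5) and because $C_n\le n\bar C$.

For a node with children $B',B''$, let

$$v=g_{B'}+g_{B''},\qquad v^*=-\log q^*_{|B|},\qquad\Gamma_B=\log\frac{w_B}{w_{B'}w_{B''}}.$$

The mean $\mathsf E[\Gamma_B]=\mathsf h_{B'}+\mathsf h_{B''}-\mathsf h_B$ is the mutual information between $Y_{B'}$ and $Y_{B''}$. By (5) and (22) for the children,

$$\mathsf E[v-v^*]\ge\mu_B\triangleq\mathsf E[\Gamma_B]+2\log2.$$

Hence $\theta\triangleq\mu_B/\mathsf E[(v-v^*)^+]$ lies in $(0,1]$. Define

$$Z_B=\theta\,(v-v^*)^+,\qquad g_B=\log2+v-Z_B=\log2+(1-\theta)v+\theta\min\{v,v^*\}.$$

Then $g_B\in\mathcal G$, and $g_B\ge\log2+\min\{v,v^*\}\ge-\log\tilde q_B$. Since $\mathsf E[Z_B]=\mu_B$, the mean of $g_B$ is as in (22). This completes the construction.

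Let $\tilde q$ be the density at the root. Unrolling the recursion and using (22) at the root, we obtain

$$\log\frac{w(Y|x)}{\tilde q(Y)}\le L\bar C+\log2+\sum_{B\text{ leaf}}j_B^\circ+\sum_{B\text{ internal}}(\Gamma_B-Z_B)^\circ.\tag{23}$$

We bound the last sum level by level. Let $B$ be a node at the level of length $k$. By (11), data processing, and Part 2 of Lemma 1, we have $\mu_B\le\mathsf K\delta_k$.

Let $\varrho_i$ be the canonical correlations of $Y_{B'}$ and $Y_{B''}$. Then $\Gamma_B^\circ$ is distributed as $\sum_i\varrho_i(E_i-E_i')$ with i.i.d. unit exponentials $E_i,E_i'$. Therefore

$$\mathrm{Var}\,\Gamma_B=2\sum_i\varrho_i^2\le-2\sum_i\log(1-\varrho_i^2)=2\,\mathsf E[\Gamma_B].$$

The variable $Z_B$ is nonnegative and has mean $\mu_B$. Since $Z_B/2\in\mathcal G$, (13) gives $\|Z_B\|_p\le\mathsf Ka_k$. By Hölder's inequality with $p$ sufficiently large,

$$\mathsf E[Z_B^2]\le\mu_B^{\frac{p-2}{p-1}}\,\|Z_B\|_p^{\frac p{p-1}}\le\mathsf Kk^{\alpha/8}a_k.$$

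Both $\Gamma_B$ and $Z_B$ are even functions of $Y_B$. By (14) with $\eta=\alpha/8$, the contribution of this level to (23) has variance at most

$$\mathsf Kk^{\alpha/4}\,\frac{\omega s_L^2}L\cdot\frac Lk\,a_k\le\mathsf K\,\omega^{3/4}(\omega k)^{-\alpha/4}s_L^2 .$$

Summing the square roots over $k=2t,4t,\dots$ bounds the $L^2$ norm of the last sum in (23) by the second term in (21). This bound is uniform in $x$.

Finally, let $X\sim P$. Then $\imath=\log(w/\tilde q)+\log(\tilde q/q_P)$, and the positive part of the last term has mean at most one. This proves (21). ∎

For any zero-mean variable $F$ we have

$$\mathsf E|\imath-L\bar C-F|=2\,\mathsf E[(\imath-L\bar C-F)^+]+L\bar C-I(P).\tag{24}$$

Thus (21) becomes a two-sided bound when $P$ is nearly optimal.

### B. Proof of Theorem 3

In this subsection and in Appendices C–E, constants may depend on $\omega$. We have $s_L\le\mathsf K\sqrt L$ and $\sum_k|r(k)|^2<\infty$.

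Let $\sigma$ be the shift on $\mathcal X^{\mathbb Z}$, and extend finite input sequences by zeros. For $t\ge1/\omega$ and $B_i=\{i+1,\dots,i+t\}$, define

$$F_t\triangleq\frac1t\sum_{i=0}^{L-t}j_{B_i}^\circ,\qquad\psi_t(x)\triangleq\frac1{t^2}\sum_{i\in\mathbb Z}\mathrm{Cov}(j_{B_0},j_{B_i}\mid X=x).$$

Average (21) over the $t$ offsets of the partition, and bound the two short end intervals by (13). This gives, for every $P$,

$$\mathsf E[(\imath-L\bar C-F_t)^+]\le\mathsf Kt^{-\alpha/8}\sqrt L+\mathsf Kt.\tag{25}$$

Let $\mathcal P^*$ be the set of capacity-achieving stationary laws, and write $\Pi(\psi_t)=\int\psi_t\,d\Pi$. We need three lemmas.

**Lemma 7.** *The set $\mathcal P^*$ is nonempty, convex, and weakly compact, and its extreme points are ergodic. Every $\Pi\in\mathcal P^*$ satisfies $I(\Pi_n)\ge n\bar C-\mathsf K\delta_n$ for all $n$.*

*Moreover, let $X\sim P^{(L)}$ with $I(P^{(L)})/L\to\bar C$ along a sequence $L\to\infty$. Then every weak limit point of $\frac1L\sum_{i=0}^{L-1}\mathrm{law}(\sigma^iX)$ belongs to $\mathcal P^*$.*

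*Proof:* See Appendix C. ∎

**Lemma 8.** *Fix $t$. The function $\psi_t$ is continuous on $\mathcal X^{\mathbb Z}$, and uniformly in $x$,*

$$\mathrm{Var}(F_t\mid X=x)=\sum_{i=0}^{L-1}\psi_t(\sigma^ix)+o(L).$$

*Along any sequence of deterministic inputs for which this variance divided by $L$ tends to $v$, the variable $F_t/\sqrt L$ converges in distribution to $\mathcal N(0,v)$.*

*Proof:* See Appendix D. ∎

**Lemma 9.** *For every $\Pi\in\mathcal P^*$, we have $\varliminf_{t\to\infty}\Pi(\psi_t)>0$.*

*Proof:* See Appendix E. ∎

*Parts 1 and 2.* Let $\Pi\in\mathcal P^*$ be ergodic. By the ergodic theorem and Lemma 8, $F_t/\sqrt L$ converges in distribution to $\mathcal N(0,\Pi(\psi_t))$. Its first absolute moment also converges, since its second moment is bounded. By (24), (25), and Lemma 7,

$$\varlimsup_{L\to\infty}\frac1{\sqrt L}\,\mathsf E|\imath-L\bar C-F_t|\le\mathsf Kt^{-\alpha/8}.\tag{26}$$

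Comparing first absolute moments gives

$$\Big|\sqrt{\Pi(\psi_t)}-\sqrt{\Pi(\psi_{t'})}\Big|\le\mathsf Kt^{-\alpha/8},\qquad t'\ge t.$$

So the continuous affine functions $\Pi\mapsto\Pi(\psi_t)$ are uniformly Cauchy on the extreme points of $\mathcal P^*$. By the Krein–Milman theorem, they are uniformly Cauchy on all of $\mathcal P^*$. Their limit $V(\cdot)$ is continuous and affine, so it attains its minimum $V$ at an extreme point. Lemma 9 gives $V>0$.

Letting $t\to\infty$ in (26) proves the convergence in distribution claimed in Part 1. Uniform convergence also shows that

$$V_t\triangleq\min_{\Pi\in\mathcal P^*}\Pi(\psi_t)\to V.$$

*Part 3, achievability.* Apply (7) with $u=\log L$ to an ergodic minimizer. This gives

$$\log M^*(L,\epsilon)\ge L\bar C-\sqrt{LV}\,Q^{-1}(\epsilon)+o(\sqrt L).$$

*Part 3, converse.* Fix a large $t$ and $0<\eta<V_t$. Call a codeword $x$ of an optimal code *good* if

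$$\frac1L\sum_{i=0}^{L-1}\psi_t(\sigma^ix)\ge V_t-\eta .$$

For large $L$, at least half of the codewords are good. Otherwise, along a subsequence, the uniform law $P$ on the remaining codewords would satisfy $I(P)/L\to\bar C$ by Part 2 of Lemma 2. Lemma 7 would then give a $\Pi\in\mathcal P^*$ with $\Pi(\psi_t)\le V_t-\eta$, a contradiction.

Let $P$ be uniform on the good codewords. Fix $-\sqrt V\,Q^{-1}(\epsilon)<z<0$ and $\beta>0$. Lemma 8, (25), and Markov's inequality give

$$\varliminf_{L\to\infty}\mathsf P\big[\imath\le L\bar C+(z+\beta)\sqrt L\big]\ge Q\Big(\frac{-z}{\sqrt{V_t-\eta}}\Big)-\frac{\mathsf Kt^{-\alpha/8}}\beta .$$

For large $t$ and small $\eta$, the right-hand side exceeds $\epsilon$. Then (8) with $u=\beta\sqrt L$ shows that

$$\log\big(M^*(L,\epsilon)/2\big)\le L\bar C+(z+2\beta)\sqrt L$$

for all large $L$. Letting $z\downarrow-\sqrt V\,Q^{-1}(\epsilon)$ and $\beta\downarrow0$ proves (16). ∎

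### C. Proof of Theorem 4

Set $t=\lceil1/\omega\rceil$ and fix a $t$-partition.

*Part 1.* For fixed $\omega$, (13) and (14) give $\|\sum_Bj_B^\circ\|_2=O(s_L)$. By Lemma 6, $\mathsf E[(\imath-L\bar C)^+]=O(s_L)$ uniformly in $P$. Markov's inequality and (8) yield the upper bound.

For a maximizer of $I$, (24) and Lemma 2 give $\mathsf E|\imath-L\bar C|=O(s_L)$. Markov's inequality and (7) yield the lower bound.

*Part 2.* The next lemma identifies the sum over the leaves.

**Lemma 10.** *Let $\omega\le1$ and $L\ge t$. If $L\bar C-I(P)\le\mathsf KL\omega^{\alpha/2}$, then*

$$\Big\|\sum_Bj_B^\circ-\Xi_L\Big\|_2\le\mathsf K\omega^{\alpha/48}s_L.$$

*Proof:* See Appendix F. ∎

For $L\ge\omega^{-2}$ we have $a_L\le L\omega^{\alpha/2}$. By Lemma 2, the hypothesis of Lemma 10 then holds both for the uniform law on an optimal code and for a maximizer of $I$. Also, $s_L\ge\sqrt{L/\omega}$ implies $2+\delta_L\le\mathsf K\omega^{1/4}s_L$. For both input laws, Lemmas 6 and 10 therefore give

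$$\mathsf E[(\imath-L\bar C-\Xi_L)^+]\le\mathsf K\omega^{2\kappa}s_L.\tag{27}$$

For the maximizer, (24) gives the same bound on $\mathsf E|\imath-L\bar C-\Xi_L|$.

Take $u=\omega^\kappa s_L$, so that $e^{-u}\le\mathsf K\omega^\kappa$. By (8), (27), and Markov's inequality,

$$\mathsf P\big[\Xi_L\le\log M^*(L,\epsilon)-L\bar C-2u\big]\le\epsilon+\mathsf K\omega^\kappa .$$

This gives the upper bound in (18). By (7), for every $M$ there is a code with error probability at most

$$\mathsf P\big[\Xi_L\le\log M-L\bar C+2u\big]+\mathsf K\omega^\kappa .$$

This is at most $\epsilon$ when $\log M\le L\bar C+z_L(\epsilon-\mathsf K\omega^\kappa)-3u$. Rounding $M$ to an integer costs at most $\log2$, and the lower bound in (18) follows. ∎

### D. Proof of Corollary 5

Write $c(H_\ell)-C_{\mathrm c}=b(|H_\ell|^2-1)+\tilde c(H_\ell)$. The function $\tilde c$ depends only on $|h|^2$ and is orthogonal to $1$ and $|h|^2$. Its Hermite expansion thus starts at degree four or higher, and

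$$0\le\mathrm{Cov}(\tilde c(H_0),\tilde c(H_k))\le\mathsf K|r(k)|^4.$$

For Clarke's spectrum these covariances are summable, so $\sum_\ell\tilde c(H_\ell)$ has variance $O(L)$.

The sum $\sum_\ell(|H_\ell|^2-1)$ is distributed as $\sum_i\lambda_i(E_i-1)$, where the $\lambda_i$ are the eigenvalues of $\mathsf R_L$ and the $E_i$ are i.i.d. unit exponentials. Since $J_0(\tau)^2=(1+\sin2\tau)/(\pi\tau)+O(\tau^{-2})$, its variance is

$$\|\mathsf R_L\|_{\mathrm F}^2=\frac{2}{\pi\omega}L\log L+O(L).$$

By Lemma 1, $\max_i\lambda_i=O(\sqrt L)=o(\|\mathsf R_L\|_{\mathrm F})$. Lyapunov's theorem then gives $z_L(p)/\|\mathsf R_L\|_{\mathrm F}\to-b\,Q^{-1}(p)$. As $s_L^2/\|\mathsf R_L\|_{\mathrm F}^2\to\pi/2$, (18) yields (19). The last claim of Part 1 holds once $\mathsf K\omega^\kappa<b\,Q^{-1}(\epsilon)$.

For $\alpha>1/2$, let $V_{\mathrm c}$ be the series in (20). By the Breuer–Major theorem [19], [20], $\Xi_L/\sqrt L$ converges in distribution to $\mathcal N(0,V_{\mathrm c})$. Since $r(k)\ge\cos1$ for $|k|\le1/\omega$, we have

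$$V_{\mathrm c}\ge b^2\sum_k|r(k)|^2\ge\frac1{\mathsf K\omega}.$$

Moreover, $s_L^2\le\mathsf KL/\omega$. Comparing (16) with (18) proves (20). ∎

## VII. Conclusion

The normal approximation holds at every SNR for noncoherent Rayleigh fading with any Doppler spectrum of bounded variation, and for the spectra (3) with $\alpha>1/2$. For slow fading it breaks down at Clarke's spectrum, $\alpha=1/2$, where the backoff gains a factor $\sqrt{\log L}$.

Two questions remain open for Clarke's spectrum. We proved the upper bound $O(\sqrt{(\log L)/L})$ on the backoff for every $\omega$, but the matching lower bound only below a threshold on $\omega$ that we have not evaluated. We also have not shown that $\Delta(L,\omega)$ in (19) converges for fixed $\omega$.

## Appendix A: Proof of Lemma 1

For Part 2, let

$$\mathsf M=\mathsf I+\nu^{-1}\mathsf R_n,\qquad\mathsf M_0=\mathsf I+\nu^{-1}(\mathsf R_{|B|}\oplus\mathsf R_{|B'|}).$$

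Then $I(G_B;G_{B'})=\log\det\mathsf M_0-\log\det\mathsf M$.

*Class A.* Part 1 follows from $\|\mathsf R_n\|\le\sum_{|k|<n}|r(k)|$.

For Part 2, bound the relative entropy by its symmetrized version and use $\mathsf M,\mathsf M_0\succeq\mathsf I$:

$$I(G_B;G_{B'})\le\mathrm{tr}\big[\mathsf M_0^{-1}(\mathsf M_0-\mathsf M)\mathsf M^{-1}(\mathsf M_0-\mathsf M)\big]\le\frac2{\nu^2}\sum_{k=1}^nk|r(k)|^2\le\mathsf K\log(2n).$$

For Part 3, the cross-covariance matrix has entries at most $\mathsf K/(Dk)$ in modulus, so its norm is at most $\mathsf K/D$. The covariances of $G_B$ and $G_{B'}$ are at least $\nu\mathsf I$. Hence $\varrho\le\mathsf K/D$.

*Class B, Part 1.* For $k>0$,

$$r(k)=c_\alpha\int_{-1}^1e^{i\omega ku}(1-u^2)^{\alpha-1}du.$$

Move the contour to the half-lines $u=\pm1+is$, $s>0$, on which $|1-u^2|\ge2s$. After rescaling $s$, this gives

$$r(k)=\sum_\pm\int_0^\infty e^{(\pm i\omega-s)k}\gamma_\pm(s)\,ds,\qquad|\gamma_\pm(s)|\le\mathsf K\omega^{-\alpha}s^{\alpha-1}.\tag{28}$$

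Thus $r(k)=\sum_\pm e^{\pm i\omega k}r_\pm(k)$, where $r_\pm$ is analytic for $\mathrm{Re}\,z>0$ and $|r_\pm(z)|\le\mathsf K(\omega\,\mathrm{Re}\,z)^{-\alpha}$. Together with $|r|\le1$, this proves the bound on $r$. The bound on $\|\mathsf R_n\|$ follows by summation if $\alpha<1$, and from $\|\mathsf R_n\|\le2\pi\sup f$ if $\alpha=1$.

*Part 2.* Up to ordering, the cross-covariance matrix has entries $r(a+a'-1)$ with $1\le a,a'\le n$. Each region $2^m\le\max\{a,a'\}<2^{m+1}$ is a union of at most two rectangles, and on it $a+a'-1\in[2^m,2^{m+2}]$.

Expand $r_\pm$ around $\frac52 2^m$, and use Cauchy's estimate on the disc of radius $2^{m+1}$. The Taylor polynomial of degree $d$ has error at most $\mathsf K\omega^{-\alpha}(3/4)^d$ on that range. On a rectangle, a polynomial of degree $d$ in $a+a'$ gives a matrix of rank at most $d+1$. The factors $e^{\pm i\omega(a+a'-1)}$ do not change the rank.

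Choose $d$ of order $\log(2+n/\omega)$. Then $\mathsf M_0-\mathsf M$ is the sum of a Hermitian matrix of rank $d'\le\mathsf K\log^2(2+n/\omega)$ and one of norm at most $1/n$. With eigenvalues in decreasing order, Weyl's inequality gives $\lambda_{i+d'}(\mathsf M_0)\le(1+1/n)\lambda_i(\mathsf M)$. All eigenvalues lie in $[1,1+n/\nu]$. Hence

$$\log\det\mathsf M_0-\log\det\mathsf M\le d'\log(1+n/\nu)+1\le\mathsf K\delta_n.$$

*Part 3.* Extend the intervals away from each other to length $k$. We may then consider

$$U=\sum_{m=0}^{k-1}p_mG_m,\qquad U'=\sum_{m=0}^{k-1}p'_mG_{n+m},\qquad n\ge(D+1)k,$$

both of unit variance. Let $p(z)=\sum_mp_me^{mz}$, and define $p'(z)$ likewise. Then

$$1=\nu\sum_m|p_m|^2+\int|p(i\lambda)|^2f(\lambda)\,d\lambda.\tag{29}$$

The first term gives $\sum_m|p_m|\le\sqrt{k/\nu}\le\mathsf Kk$.

Put $\Phi(\zeta)=p(\pm i(\omega-\zeta/k))$. Inside the band and within distance $1/k$ of its edges, $f\ge k(\omega k)^{-\alpha}/\mathsf K$. So (29) also gives

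$$\int_0^1|\Phi(\zeta)|^2d\zeta\le\mathsf K(\omega k)^\alpha.$$

Let $d$ be the least positive integer with $d!\ge k$. All derivatives of $\Phi$ at zero are bounded by $\mathsf Kk$. Hence, on $|\zeta|\le1$, the function $\Phi$ differs from its Taylor polynomial of degree $d$ by at most $\mathsf K$.

By expansion in Legendre polynomials, a polynomial of degree $d$ is bounded on the unit disc by $\mathsf K_0^d$ times its $L^2[0,1]$ norm, where $\mathsf K_0$ is an absolute constant. Since $d=o(\log k)$, we conclude that

$$|p(\pm i\omega+s)|\le\mathsf Kk^{\eta/2}(\omega k)^{\alpha/2},\qquad|s|\le1/k.\tag{30}$$

The same holds for $p'$. By (28),

$$|\mathsf E[U'U^*]|\le\mathsf K\omega^{-\alpha}\sum_\pm\int_0^\infty s^{\alpha-1}e^{-sn}\,|p'(\pm i\omega-s)|\,|p(\pm i\omega+s)|\,ds.$$

By (30), the range $s\le1/k$ contributes at most $\mathsf Kk^\eta D^{-\alpha}$. For $s>1/k$, the product of the two moduli is at most $\mathsf Kk^2e^{sk}$, so this range contributes at most $\mathsf Kk^2e^{-D}$. This proves Part 3 for $D\ge4\log k$. For smaller $D$, it follows from $\varrho\le1$.

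*Part 4.* As a function of $\tau=\omega k$, the autocorrelation has all derivatives bounded by one, and $|\tau|\le1$ in the entries of $\mathsf R_t$. By Taylor expansion, $T\rho\mathsf R_t$ is within $1/t$ in norm of a Hermitian matrix of rank at most $\mathsf K\log(2t)$. Weyl's inequality, as in Part 2, completes the proof. ∎

## Appendix B: Proof of Lemma 2

*Part 1.* For a node $B$ with children $B',B''$, subadditivity of entropy gives

$$I(P_B)\le I(P_{B'})+I(P_{B''})+I(Y_{B'};Y_{B''}|X).$$

By (11) and Lemma 1, the last term is at most $\mathsf K\delta_{|B|}$. Summing over the tree gives (15), because $\sum_{m\ge1}2^{-m}\delta_{2^mt}\le\mathsf K\delta_t$.

Letting $L\to\infty$ through multiples of $t$ gives $t\bar C\le C_t+\mathsf K\delta_t$. The inequality $C_t\le t\bar C$ holds by superadditivity.

*Part 2.* By (13), $\mathrm{Var}(\imath|X=x)\le\mathsf Ka_L^2$ for all $P$ and $x$. For a maximizer of $I$ we have $\mathsf E[\imath|X]=C_L$ almost surely. Chebyshev's inequality, (7), and Part 1 give the first claim.

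The second claim is the classical strong-converse argument, as used in [18]. Let $\pi_m$ be the probability of the $m$-th decoding set under $q_P$. Given the codeword $x_m$, the probability of decoding correctly while $\imath\le\log\frac{1-\epsilon}{2\pi_m}$ is at most $(1-\epsilon)/2$. So $\imath$ exceeds this threshold with probability at least $(1-\epsilon)/2$. Chebyshev's inequality then gives

$$\mathsf E[\imath\mid X=x_m]\ge\log(1/\pi_m)-\mathsf Ka_L.$$

Average over $m$, and use Jensen's inequality with $\sum_m\pi_m\le1$. ∎

## Appendix C: Proof of Lemma 7

Fix $n$. Average (15) over the $n$ offsets of an $n$-partition and use the concavity of $I$. This gives

$$I(P^{(L)})\le\frac Ln\big(I(\bar P)+\mathsf K\delta_n\big)+2n\bar C,$$

where $\bar P$ is the average of the marginals of all windows of length $n$.

A limit point $\Pi$ as in the lemma is stationary, and $\bar P\to\Pi_n$ along the corresponding subsequence. By continuity of $I$,

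$$I(\Pi_n)\ge n\bar C-\mathsf K\delta_n\quad\text{for all }n.\tag{31}$$

Hence $\Pi\in\mathcal P^*$. Choosing maximizers for $P^{(L)}$ shows that $\mathcal P^*$ is nonempty. Choosing $P^{(L)}=\Pi_L$ shows that $\mathcal P^*$ is exactly the set of stationary laws satisfying (31). It is therefore compact and convex.

The mutual information of a mixture of two laws exceeds the corresponding average by at most $\log2$. So if a nontrivial mixture of two stationary laws lies in $\mathcal P^*$, then both laws do. The extreme points of $\mathcal P^*$ are thus extreme among all stationary laws, which means they are ergodic. ∎

## Appendix D: Proof of Lemma 8

By (4) and (10), for $|i|\ge t$,

$$|\mathrm{Cov}(j_{B_0},j_{B_i}\mid X=x)|\le\mathsf K_t\sum_{|k-i|<t}|r(k)|^2,\tag{32}$$

where $\mathsf K_t$ may depend on $t$. The right-hand side is summable in $i$, and each covariance is continuous in $x$. This proves the continuity of $\psi_t$ and the variance formula.

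For the limit law we use the classical approximation by finitely dependent variables. Write $H_\ell=\int e^{i\ell\lambda}\sqrt{f(\lambda)}\,d\mathcal W(\lambda)$ for a complex white noise $\mathcal W$. Since $f\in L^2$, there are real trigonometric polynomials $f_m\to\sqrt f$ in $L^4$.

Define $H^{(m)}$ by replacing $\sqrt f$ with $f_m$. Let $F_t^{(m)}$ be obtained by evaluating the same functions $j_{B_i}$ at the outputs $H_\ell^{(m)}x_\ell+W_\ell$ and centering. The auto- and cross-spectra $f_m^2$ and $f_m\sqrt f$ converge to $f$ in $L^2$. So the corresponding covariance sequences have uniformly small $\ell^2$ tails.

Expand $\mathrm{Var}(F_t-F_t^{(m)})/L$ into covariances of summands. By the argument for (32), the lags larger than $i_0$ contribute an amount that vanishes as $i_0\to\infty$, uniformly in $m$, $x$, and $L$. For fixed $i_0$, the remaining lags contribute an amount that vanishes as $m\to\infty$, uniformly in $x$ and $L$. Indeed, $j_{B_i}$ has gradient at most $4\|y\|$, and $\|H_0-H_0^{(m)}\|_4\to0$. Thus

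$$\lim_{m\to\infty}\ \sup_{x,L}\ \frac1L\mathrm{Var}\big(F_t-F_t^{(m)}\big)=0.\tag{33}$$

For fixed $m$, the summands of $F_t^{(m)}$ have a fixed dependence range and bounded fourth moments. Such a triangular array, divided by $\sqrt L$, is asymptotically normal along any subsequence on which its variance converges [26]. Together with (33), this proves the lemma. ∎

## Appendix E: Proof of Lemma 9

Let $U$ be uniform on $[-A,A]$ and independent of a real variable $S$. Bounding the entropy of $S+U$ with the reference density proportional to $e^{-(|y|-A)^+}$ gives

$$I(S;S+U)\le\frac{2+\mathsf E[S^2]}{2A}.$$

Choose $A$ so that $(4T+T\rho)/(2A)\le C_1/2$. This is possible because $C_1>0$. Let $1+\chi$ be the density of the uniform law on $[-A,A]^{2T}$ with respect to $\mathcal{CN}(0,\mathsf I_T)$. Then $\chi(W_\ell)$ is bounded and has zero mean. Put $S_n=\sum_{\ell=1}^n\chi(W_\ell)$.

Use the input $\Pi_t$ on $t$ blocks. Independently for each block, with probability $\tau$, replace the noise by the uniform noise. Let $I_\tau$ be the resulting mutual information, and reveal the set $\mathcal D$ of affected blocks to the receiver.

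By (6), the unaffected blocks carry at most $C_t-|\mathcal D|C_1$ nats. By the choice of $A$, the affected blocks add at most $|\mathcal D|C_1/2$. Hence

$$I_\tau\le C_t-\tau tC_1/2.$$

Let $\imath$ be the information density of the unperturbed channel. Its mean under the perturbed channel is at most $I_\tau$, since the difference is a relative entropy between posterior laws. This mean equals

$$I(\Pi_t)+\mathsf E\Big[\imath^\circ\prod_{\ell=1}^t\big(1+\tau\chi(W_\ell)\big)\Big].$$

Take $\tau=t^{-7/8}$. The product differs from $1+\tau S_t$ by at most $\mathsf Kt\tau^2$ in $L^2$, and $\|\imath^\circ\|_2\le\mathsf Kt^{3/4}$ by (13). Using (31), we obtain

$$\mathsf E[\imath S_t]\le-tC_1/2+\mathsf Kt^{7/8}\delta_t.$$

The difference $j_{B_0}-\imath$ is a log-likelihood ratio with mean at most $\mathsf K\delta_t$, by (5) and (31). So its $L^1$ norm is at most $\mathsf K\delta_t$. Its $L^4$ norm is at most $\mathsf Kt$, and by interpolation its $L^{4/3}$ norm is at most $\mathsf K\delta_tt^{1/3}$. Since $\|S_t\|_4\le\mathsf K\sqrt t$, Hölder's inequality gives

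$$\mathsf E[j_{B_0}S_t]\le-tC_1/2+o(t).$$

Under $\Pi$ we have $\mathsf E[F_tS_L]=\frac{L-t+1}t\,\mathsf E[j_{B_0}S_t]$ and $\mathsf E[F_t^2]/L\to\Pi(\psi_t)$. The Cauchy–Schwarz inequality now yields

$$\varliminf_{t\to\infty}\Pi(\psi_t)\ge\frac{C_1^2}{4\,\mathsf E[\chi(W_1)^2]}>0.$$

∎

## Appendix F: Proof of Lemma 10

Let $\gamma_B=|B|\bar C-I(P_B)\ge0$. By (15) and the hypothesis,

$$\sum_B(\gamma_B+\delta_t)\le\mathsf KL\omega^{\alpha/2}.\tag{34}$$

Let $\phi$ be the density of $W_1$, and let $q_{\mathrm c}(\cdot|h)$ be the density of $hX_1+W_1$ for $X_1\sim P_{\mathrm c}$. Set

$$j_B^{\mathrm c}=\sum_{\ell\in B}\log\frac{\phi(W_\ell)}{q_{\mathrm c}(Y_\ell|H_\ell)}.$$

As in (5), $\mathsf E[j_B^{\mathrm c}|X]\le|B|C_{\mathrm c}$.

*Step 1: comparison of $j_B$ with $j_B^{\mathrm c}$.* By Part 4 of Lemma 1, for every input law,

$$I(H_B;Y_B)\le I(H_B;Y_B|X_B)\le\mathsf K\delta_t.$$

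Applied to i.i.d. inputs drawn from $P_{\mathrm c}$, this also gives $tC_{\mathrm c}\le t\bar C+\mathsf K\delta_t$.

Let $p$ denote the densities induced by $P_B$, and omit the index $B$. Then $j_B-j_B^{\mathrm c}=-A_1+A_2+A_3-A_4$, where

$$A_1=\log\frac{p(Y|X,H)}{p(Y|X)},\qquad A_2=\log\frac{p(Y|H)}{p(Y)},$$

$$A_3=\log\frac{p(Y)}{q^*_{|B|}(Y)},\qquad A_4=\log\frac{p(Y|H)}{\prod_\ell q_{\mathrm c}(Y_\ell|H_\ell)}.$$

The means of $A_1$ and $A_2$ are at most $\mathsf K\delta_t$. By (5), the mean of $A_3$ is at most $\gamma_B$. Finally,

$$D_B\triangleq\mathsf E[A_4]\le|B|C_{\mathrm c}-I(X_B;Y_B|H_B)\le\gamma_B+\mathsf K\delta_t.$$

Each $A_i$ is a log-likelihood ratio, so

$$\mathsf E|j_B-j_B^{\mathrm c}|\le\mathsf K(\gamma_B+\delta_t).\tag{35}$$

*Step 2: averaging over the input and the noise.* Let $\zeta_\ell$ be $-\log q_{\mathrm c}(Y_\ell|H_\ell)$ minus the differential entropy of $q_{\mathrm c}(\cdot|H_\ell)$. Then

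$$j_B^{\mathrm c}-\sum_{\ell\in B}c(H_\ell)=\sum_{\ell\in B}\big(T-\|W_\ell\|^2\big)+\sum_{\ell\in B}\zeta_\ell.\tag{36}$$

The first sum on the right has $L^1$ norm at most $\mathsf K\sqrt t$. For the second, note that $|\zeta_\ell|\le\mathsf K(1+\|Y_\ell\|^2+|H_\ell|^2)$.

Let $\mathsf E'$ refer to the law under which, given $H$, the $Y_\ell$ are independent with densities $q_{\mathrm c}(\cdot|H_\ell)$. Under this law, the $\zeta_\ell$ are centered and uncorrelated.

Cut $B$ into at most $2t/m$ pieces of length at most $m=\lceil\omega^{-\alpha/4}\rceil$. Since the reference law is a product given $H$, the relative entropies of the pieces sum to at most $D_B$. For two laws with relative entropy $D$, the squared Hellinger distance is at most $D$. The Cauchy–Schwarz inequality therefore gives

$$\mathsf E|U|\le\mathsf E'|U|+\sqrt D\,\Big(\sqrt{\mathsf E[U^2]}+\sqrt{\mathsf E'[U^2]}\Big).$$

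Applying this to the sum over each piece, we obtain

$$\mathsf E\Big|\sum_{\ell\in B}\zeta_\ell\Big|\le\mathsf K\Big(\frac t{\sqrt m}+\sqrt{mtD_B}\Big).\tag{37}$$

*Step 3: summation.* We have

$$\|c(G_\ell)-c(H_\ell)\|_2\le T\rho\,\big\||G_\ell|^2-|H_\ell|^2\big\|_2\le\mathsf K\sqrt\omega.\tag{38}$$

Let $U_B=j_B-\sum_{\ell\in B}c(G_\ell)$. For every input, this is an even function of $(G_B,W'_B)$. Combining (34)–(38) with the Cauchy–Schwarz inequality gives

$$\sum_B\mathsf E|U_B|\le\mathsf KL\omega^{\alpha/8}.$$

Also, $\|U_B\|_4\le\mathsf Kt$ by (5) and (13). By Hölder's inequality,

$$\sum_B\mathsf E[U_B^2]\le\Big(\sum_B\mathsf E|U_B|\Big)^{2/3}\Big(\sum_B\mathsf E[U_B^4]\Big)^{1/3}\le\mathsf KLt\,\omega^{\alpha/12}.$$

Now (14) with $\eta=\alpha/24$ gives $\|\sum_BU_B^\circ\|_2\le\mathsf K\omega^{\alpha/48}s_L$.

Finally, by (10), (38), and Part 1 of Lemma 1,

$$\mathrm{Var}\Big(\sum_{\ell=1}^L\big(c(G_\ell)-c(H_\ell)\big)\Big)\le\mathsf K\omega\|\mathsf R_L\|_{\mathrm F}^2\le\mathsf K\omega s_L^2.$$

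Since $(G,H)$ is independent of $X$, we have

$$\sum_Bj_B^\circ-\Xi_L=\sum_BU_B^\circ+\sum_{\ell=1}^L\big(c(G_\ell)-c(H_\ell)\big)^\circ,$$

and the lemma follows. ∎

## References

[1] V. Strassen, "Asymptotische Abschätzungen in Shannons Informationstheorie," in *Trans. Third Prague Conf. Inf. Theory*, 1962.

[2] M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[4] Y. Polyanskiy and S. Verdú, "Scalar coherent fading channel: Dispersion analysis," in *Proc. IEEE ISIT*, 2011.

[5] A. Collins and Y. Polyanskiy, "Coherent multiple-antenna block-fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[6] W. Yang, G. Durisi, T. Koch, and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

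[7] G. Durisi, T. Koch, J. Östman, Y. Polyanskiy, and W. Yang, "Short-packet communications over multiple-antenna Rayleigh-fading channels," *IEEE Trans. Commun.*, vol. 64, 2016.

[8] A. Lancho, J. Östman, G. Durisi, T. Koch, and G. Vazquez-Vilar, "Saddlepoint approximations for short-packet wireless communications," arXiv:1904.10442.

[9] A. Lancho, T. Koch, and G. Durisi, "On single-antenna Rayleigh block-fading channels at finite blocklength," arXiv:1706.07778.

[10] C. Qi and T. Koch, "On noncoherent multiple-antenna Rayleigh block-fading channels at finite blocklength," arXiv:2503.01504.

[11] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[12] J. Chen and V. V. Veeravalli, "Capacity results for block-stationary Gaussian fading channels with a peak power constraint," arXiv:cs/0605137.

[13] V. Sethuraman, L. Wang, B. Hajek, and A. Lapidoth, "Low-SNR capacity of noncoherent fading channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

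[14] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Dispersion of the Gilbert–Elliott channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[15] M. Tomamichel and V. Y. F. Tan, "Second-order coding rates for channels with state," arXiv:1305.6789.

[16] R. H. Clarke, "A statistical theory of mobile-radio reception," *Bell Syst. Tech. J.*, vol. 47, 1968.

[17] F. M. J. Willems, Y. M. Shtarkov, and T. J. Tjalkens, "The context-tree weighting method: Basic properties," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[18] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[19] P. Breuer and P. Major, "Central limit theorems for non-linear functionals of Gaussian fields," *J. Multivariate Anal.*, vol. 13, 1983.

[20] M. A. Arcones, "Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors," *Ann. Probab.*, vol. 22, 1994.

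[21] J. H. B. Kemperman, "On the Shannon capacity of an arbitrary channel," *Indag. Math.*, 1974.

[22] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[23] G. Pisier, "Probabilistic methods in the geometry of Banach spaces," in *Probability and Analysis*, Lecture Notes in Math., vol. 1206, Springer, 1986.

[24] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[25] R. L. Dobrushin and P. Major, "Non-central limit theorems for non-linear functionals of Gaussian fields," *Z. Wahrsch. Verw. Gebiete*, vol. 50, 1979.

[26] K. N. Berk, "A central limit theorem for $m$-dependent random variables with unbounded $m$," *Ann. Probab.*, vol. 1, 1973.
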